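\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\from}{\colon}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\by}{\mathbf{y}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
  We show that a Borel analog of the Mackey range classifies the Borel
  cocycles from hyperfinite equivalence relations to any Polish group,
  without discarding null or meager sets. For the trivial group this is
  the Dougherty-Jackson-Kechris classification, and for the positive
  reals it is a Borel counterpart of Krieger's theorem.
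\end{abstract}

\title[Hyperfinite Borel cocycles]{On the classification of hyperfinite
  Borel cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Suppose that $E$ is a countable Borel equivalence relation on a standard
Borel space $X$. One says that $E$ is \emph{hyperfinite} if it is an
increasing union of a sequence of Borel equivalence relations with finite
classes, and \emph{compressible} if some Borel injection of $X$ maps
every class properly into itself. By Nadkarni's theorem (see \cite{Nad}
and \cite[Theorem 4.3.1]{BK}), the latter happens exactly when no Borel
probability measure is $E$-invariant. Dougherty-Jackson-Kechris combined
this fact with the Glimm-Effros dichotomy and Dye's theorem to show that
non-smooth aperiodic hyperfinite relations are classified by their number
of ergodic invariant probability measures (see \cite{DJK}).

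Given a Polish group $G$, a \emph{cocycle} will mean a Borel function
$\rho \from E \to G$ satisfying $\rho(x,x'') = \rho(x,x')\rho(x',x'')$.
When $G = (0,\infty)$, a measure is \emph{$\rho$-invariant} if it is
$E$-quasi-invariant and $\rho$ is its Radon-Nikodym cocycle. Miller has
extended both the Glimm-Effros dichotomy and Nadkarni's theorem to such
cocycles (see \cite{Mil08, Mil20}). Here we extend the classification
itself, and do so for every Polish group.

Suppose that $\sigma \from F \to G$ is a second cocycle, on a countable
Borel equivalence relation on $Y$. A \emph{homomorphism} from $\rho$ to
$\sigma$ is a pair of Borel functions $\phi \from X \to Y$ and
$u \from X \to G$ such that
\[
  x \mathrel{E} x' \implies \phi(x) \mathrel{F} \phi(x') \text{ and }
  \rho(x,x') = u(x)\,\sigma(\phi(x),\phi(x'))\,u(x')^{-1}.
\]
It is a \emph{reduction} if $\phi$ sends inequivalent points to
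inequivalent points, an \emph{embedding} if $\phi$ is moreover injective,
and an \emph{isomorphism} if $\phi$ is moreover bijective. So isomorphism
is orbit equivalence combined with cohomology, which is also known as
weak equivalence.

Modulo the null sets of a single ergodic measure, the isomorphism problem
has a classical solution. Krieger showed that hyperfinite relations of
type III are determined by the associated flow, that is, by the Mackey
range of the Radon-Nikodym cocycle (see \cite{Kri}). Bezuglyi-Golodets
and Golodets-Sinel'shchikov extended this to cocycles with values in
locally compact groups (see \cite{BG, GS}). Modulo meager sets,
Golodets-Kulagin introduced a Mackey action for cocycles into Polish
groups and studied weak equivalence (see \cite{GK}). In the Borel
setting, Miller has obtained a dichotomy and an embedding theorem for
essential values of cocycles into countable discrete groups (see
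\cite{Mil}), and Bezuglyi-Sanadhya have asked for Borel versions of the
ratio set and the Mackey range (see \cite[\S1]{BS}). The difficulty is
that a single cocycle typically carries continuum-many mutually singular
ergodic measures with different Mackey ranges, and an isomorphism must
account for all of them at once.

In \S\ref{ranges}, we define the invariant. A \emph{$G$-space} is a
standard Borel space with a Borel action of $G$, and a \emph{marked
$G$-space} is a $G$-space $Z$ with a distinguished invariant Borel set
$Z_0$ of \emph{marked} points. A \emph{morphism} of marked $G$-spaces is
an equivariant Borel function under which the preimage of each marked
point is either empty or a single marked point. The \emph{Mackey range}
of $\rho$ is the marked $G$-space of orbit closures of the skew product.
It depends on a choice of topology, but any two choices yield spaces that
admit morphisms in both directions. Every $G$-space arises from a
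cocycle on a compressible hyperfinite relation.

In \S\ref{embeddings}, we show that equivariant maps between Mackey
ranges can be lifted to the cocycles.

\begin{introtheorem} \label{intro:reduction}
  Suppose that $G$ is a Polish group, $\rho \from E \to G$ and
  $\sigma \from F \to G$ are cocycles with Mackey ranges $Z$ and $W$, and
  $E$ is hyperfinite.
  \begin{enumerate}
    \item There is a homomorphism from $\rho$ to $\sigma$ if and only if
      there is an equivariant Borel function from $Z$ to $W$.
    \item There is a reduction of $\rho$ to $\sigma$ if and only if there
      is a morphism from $Z$ to $W$.
    \item If $E$ and $F$ are both compressible and hyperfinite, then
      $\rho$ and $\sigma$ are isomorphic if and only if there are
      morphisms between $Z$ and $W$ in both directions.
  \end{enumerate}
\end{introtheorem}

In \S\ref{measures}, we turn to invariant measures. We prove a version of
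the measure-preserving case of the Golodets-Sinel'shchikov theorem that
is uniform in the measure and does not require local compactness.

In \S\ref{general}, we drop compressibility. Each ergodic $E$-invariant
probability measure determines a Borel measure on the Mackey range, which
we call a \emph{weight}. We say that a morphism $f \from Z \to W$ is
\emph{weighted} if:
\begin{enumerate}
  \item[(a)] It is injective on an invariant Borel set that is conull for
    every weight of $Z$.
  \item[(b)] It pushes every weight of $Z$ forward to a weight of $W$.
  \item[(c)] Every weight of $W$ concentrating on $W_0 \cap f(Z)$ arises
    in this way.
\end{enumerate}
We also require the topology to be \emph{fine}, in a sense that can
always be arranged. Our main result is the following.

\begin{introtheorem} \label{intro:classification}
  Suppose that $G$ is a Polish group, $E$ and $F$ are hyperfinite, and
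  $\rho \from E \to G$ and $\sigma \from F \to G$ are cocycles with fine
  Mackey ranges $Z$ and $W$. Then the following are equivalent:
  \begin{enumerate}
    \item The cocycles $\rho$ and $\sigma$ are isomorphic.
    \item There are weighted morphisms between $Z$ and $W$ in both
      directions.
  \end{enumerate}
\end{introtheorem}

In \S\ref{types}, we identify the Borel ratio set and draw two further
consequences. The first is a dichotomy in which $F$ is arbitrary.

\begin{introtheorem} \label{intro:dichotomy}
  Suppose that $H$ is a non-trivial closed subgroup of a Polish group $G$
  and $\sigma \from F \to G$ is a cocycle. Then exactly one of the
  following holds:
  \begin{enumerate}
    \item There is a Borel function $r$ from $Y$ to a $G$-space without
      $H$-fixed points such that $r(y) = \sigma(y,y') \cdot r(y')$
      whenever $y \mathrel{F} y'$.
    \item Every $H$-valued cocycle on a hyperfinite relation embeds into
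      $\sigma$.
  \end{enumerate}
\end{introtheorem}

The second is that uniqueness in type III$_1$ holds everywhere.

\begin{introtheorem} \label{intro:krieger}
  Suppose that $E$ and $F$ are compressible and hyperfinite,
  $\rho \from E \to (0,\infty)$ and $\sigma \from F \to (0,\infty)$ are
  cocycles, and $\mu$ and $\nu$ are ergodic $\rho$-invariant and
  $\sigma$-invariant probability measures of type $\mathrm{III}_1$. Then
  there is an isomorphism $(\phi,u)$ of $\rho$ with $\sigma$, and it can
  be chosen so that $\phi_*\mu$ is equivalent to $\nu$.
\end{introtheorem}

Krieger's theorem is used only for the final clause of Theorem
\ref{intro:krieger}. Our other isomorphisms are not asserted to preserve
a prescribed quasi-invariant measure class.

\section{Mackey ranges} \label{ranges}

Throughout, $G$ is a Polish group, and $\rho \from E \to G$ and
$\sigma \from F \to G$ are cocycles on countable Borel equivalence
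relations on standard Borel spaces $X$ and $Y$. We write $\rho \res A$
for the restriction of $\rho$ to $E \res A$. Fix a compatible
right-invariant metric $d \le 1$ on $G$. The metric
$d^*(g,h) = \max\{d(g,h), d(g^{-1},h^{-1})\}$ is complete (see
\cite[\S1.2]{BK}), and diameters in $G$ always refer to $d^*$. A
\emph{neighborhood} is a symmetric open neighborhood of $1_G$.

We freely use the Lusin-Novikov uniformization theorem, as well as the
existence of Borel maximal matchings in locally countable Borel graphs
(see \cite[Lemma 7.3]{KM}). We also use two theorems of Becker-Kechris.
Every $G$-space has a compatible Polish topology making the action
continuous, and embeds equivariantly into $\calF(G)^\N$, where $G$ acts
on the space $\calF(G)$ of its closed subsets by left translation (see
\cite[Theorems 5.2.1 and 2.6.1]{BK}).

A \emph{realization} of $\rho$ consists of a compatible Polish topology
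on $X$ and a countable group $\Gamma$ of homeomorphisms whose orbits are
the $E$-classes, such that the functions
$x \mapsto \rho(x,\gamma \cdot x)$ are continuous. By
\cite[Theorem 1]{FM} and \cite[\S13]{Kec}, there is a realization in
which any given countable family of Borel functions from $X$ to Polish
spaces is continuous. Each realization yields commuting continuous
actions of $\Gamma$ and $G$ on $X \times G$, given by
\[
  \gamma \cdot (x,g) = (\gamma \cdot x,\ g\rho(x,\gamma \cdot x))
  \quad \text{and} \quad h \cdot (x,g) = (x,hg).
\]
The corresponding \emph{Mackey range} is the set $Z$ of closures of
$\Gamma$-orbits, with the induced action of $G$. A point $z \in Z$ is
marked if the closed set $z$ has an isolated point. Apart from the
marking, this is an everywhere-defined version of the generic Mackey
action of \cite{GK}.

A non-empty $\Gamma$-invariant closed set $z$ is in $Z$ if and only if
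for all basic open sets $U$ and $V$ meeting $z$, some set
$\gamma U \cap V$ meets $z$. So $Z$ is Borel in the Effros space of
$X \times G$, as is $Z_0$, and $Z$ is a marked $G$-space. The
\emph{Mackey map} is the Borel function $p \from X \to Z$ sending $x$ to
the closure of $\Gamma \cdot (x,1_G)$. We set $X_0 = p^{-1}(Z_0)$. The
\emph{fiber} $\{(x,g) \mid g \cdot p(x) = z\}$ is a dense $G_\delta$
subset of $z$. If $z$ is marked, then the fiber is a single
$\Gamma$-orbit, consisting of the isolated points of $z$.

As $z$ contains a dense orbit, each $\Gamma$-invariant Borel set is
meager or comeager in $z$. The usual induction on Borel sets (see
\cite[Theorem 16.1]{Kec}) shows that if $S$ is standard Borel and
$B \subseteq S \times (X \times G)$ is Borel, then so is
$\{(s,z) \mid B_s \text{ is comeager in } z\}$. In particular, every
$\Gamma$-invariant Borel function from $X \times G$ to a standard Borel
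space is constant on a comeager subset of each $z$, and this
\emph{generic value} is Borel in $z$.

We say that a Borel function $r$ from $X$ to a $G$-space $W$ is
\emph{$\rho$-equivariant} if $r(x) = \rho(x,x') \cdot r(x')$ whenever
$x \mathrel{E} x'$. When $W$ is marked, we say that such a function is
\emph{faithful} if
\[
  r(x) = g \cdot r(x') \in W_0 \implies x \mathrel{E} x' \text{ and }
  g = \rho(x,x').
\]
The Mackey map is $\rho$-equivariant and faithful. In particular, $G$
acts freely on $Z_0$.

\begin{proposition} \label{ranges:universal}
  Suppose that $Z$ is a Mackey range of $\rho$ and $W$ is a marked
  $G$-space. Then there is a faithful $\rho$-equivariant function
  $r \from X \to W$ if and only if there is a morphism $f \from Z \to W$.
  Given $r$, one can choose $f$ so that $f \circ p = r$ on $X_0$.
\end{proposition}

\begin{proof}
  If $f$ is a morphism, then $f \circ p$ is faithful. Conversely, given
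  $r$, the function $R(x,g) = g \cdot r(x)$ is $\Gamma$-invariant and
  $G$-equivariant. Let $f(z)$ be its generic value on $z$. Then $f$ is
  Borel and equivariant, and $f \circ p = r$ on $X_0$. If $f(z)$ is
  marked, then $R^{-1}(f(z))$ is a single $\Gamma$-orbit by faithfulness.
  As this orbit is comeager in $z$, the point $z$ is marked and is the
  closure of $R^{-1}(f(z))$, so it is determined by $f(z)$.
\end{proof}

It follows that any two Mackey ranges of $\rho$ admit morphisms in both
directions.

Following \cite{Mil20}, we say that $A \subseteq X$ is \emph{lacunary} if
there is a neighborhood $V$ such that $\rho(x,x') \notin V$ for all
distinct $E$-related $x,x' \in A$. We say that a set is \emph{small} if
it is contained in the $E$-saturation of a union of countably-many
lacunary Borel sets. An isomorphism $(\phi,u)$ preserves smallness, as
one sees by cutting a lacunary set into countably-many pieces on which
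$u$ varies sufficiently little.

\begin{proposition} \label{ranges:small}
  Suppose that $Z$ is a Mackey range of $\rho$ and $A \subseteq X$ is
  small. Then:
  \begin{enumerate}
    \item The set $X_0$ is a union of countably-many lacunary Borel sets.
    \item The set $A \times G$ is meager in every unmarked $z \in Z$.
    \item The set $A \setminus X_0$ is null for every $E$-invariant Borel
      probability measure.
  \end{enumerate}
\end{proposition}

\begin{proof}
  If $x \in X_0$, then $(x,1_G)$ is isolated in its orbit. So there are a
  basic open set $U \ni x$ and a basic neighborhood $V$ such that
  $\rho(x,x') \notin V$ for all other $x' \in U \cap [x]_E$. For fixed
  $U$ and $V$, the set of such $x$ is Borel and lacunary, which gives
  (1).

  For (2) and (3), we can assume that $A$ is Borel and that $V$ witnesses
  its lacunarity. If $O \subseteq G$ is open and $O^{-1}O \subseteq V$,
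  then $A \times O$ meets each $\Gamma$-orbit at most once. Were it
  non-meager in the perfect set $z$, it would split into two non-meager
  Borel sets with disjoint $\Gamma$-saturations, which is impossible.
  This gives (2).

  Finally, fix a neighborhood $N$ with $N^2 \subseteq V$. The sets
  $\{x' \in [x]_E \mid \rho(x,x') \in N\}$, for $x \in A \setminus X_0$,
  are pairwise disjoint. They are also infinite, because $(x,1_G)$ is not
  isolated in its orbit. This gives (3).
\end{proof}

When $G = (0,\infty)$, it follows that $\rho$ is smooth in the sense of
\cite{Mil20} if and only if every point of $Z$ is marked. At the other
extreme, there is no constraint on the action.

\begin{proposition} \label{ranges:realization}
  Suppose that $Z$ is a $G$-space with no marked points. Then $Z$ is
  isomorphic to a Mackey range of a cocycle on a compressible hyperfinite
  relation.
\end{proposition}

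\begin{proof}
  We can assume that $Z$ is Polish and the action is continuous. Fix a
  dense sequence $(g_i)_{i \in \N}$ in $G$. For eventually equal
  $a,b \in \N^\N$, let $\kappa(a,b)$ be the eventual value of
  $(g_{a(0)} \cdots g_{a(n)})(g_{b(0)} \cdots g_{b(n)})^{-1}$. Declare
  $(a,z),(b,z') \in \N^\N \times Z$ to be $E$-related if $a$ and $b$ are
  eventually equal and $z = \kappa(a,b) \cdot z'$, and let $\rho$ assign
  $\kappa(a,b)$ to this pair. The projection to $\N^\N$ maps each
  $E$-class bijectively to a class of eventual equality, so $E$ is
  compressible and hyperfinite.

  The product topology, together with the group generated by the
  transpositions of $\N$ acting in single coordinates, is a realization.
  By varying one late digit of $b$, one sees that the pairs
  $(b,g\kappa(a,b))$ are dense in $\N^\N \times G$ for all $a$ and $g$.
  So the orbit closure of $(a,z,g)$ is the perfect set
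  $\{(b,z',h) \mid h \cdot z' = g \cdot z\}$, which we identify with
  $g \cdot z$.
\end{proof}

\section{Embeddings} \label{embeddings}

Given a non-empty finite set $I$, an \emph{$I$-tuple} is an injection
$\by \from I \to Y$ whose range lies in a single $F$-class. A
\emph{tower} is a Borel set $T$ of $I$-tuples with pairwise disjoint
ranges, and its \emph{floors} are the Borel sets
$T(a) = \{\by(a) \mid \by \in T\}$. We say that tuples $\by$ and $\by'$
are \emph{$N$-close} if they lie in the same $F$-class and
$\sigma(\by(a),\by'(a)) \in N$ for all $a \in I$. A statement holds
\emph{off a small set} if it holds once the tuples in some small
$F$-invariant Borel set are deleted.

\begin{proposition} \label{embeddings:pairing}
  Suppose that $T$ is a tower and $N$ is a neighborhood. Then, off a
  small set, there is a Borel partition of $T$ into $N$-close pairs.
\end{proposition}

\begin{proof}
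  Take a Borel maximal matching of distinct $N$-close tuples, and fix
  $a \in I$. For tuples in the same class,
  \[
    \sigma(\by(b),\by'(b)) = \sigma(\by(b),\by(a))\,
    \sigma(\by(a),\by'(a))\,\sigma(\by'(b),\by'(a))^{-1}.
  \]
  Cutting $T$ according to the approximate values of
  $\sigma(\by(b),\by(a))$, we therefore obtain countably-many Borel
  pieces, each with a neighborhood $V$ such that tuples in the piece are
  $N$-close whenever $\sigma(\by(a),\by'(a)) \in V$. The $a$th
  coordinates of the unmatched tuples in each piece then form a lacunary
  Borel set.
\end{proof}

We will record information by moving tuples into one of infinitely-many
disjoint sets. The convergence in the next fact allows the information to
describe the position of the tuple after the move.

\begin{proposition} \label{embeddings:splitting}
  Suppose that $T$ is a tower and $N$ is a neighborhood. Then, off a
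  small set, there are pairwise disjoint Borel sets $S_j \subseteq T$ and
  $2^{j+1}$-to-one Borel surjections $t_j \from T \to S_j$ such that:
  \begin{enumerate}
    \item The tuples $\by$ and $t_j(\by)$ are $N$-close.
    \item The sequence $\sigma(\by(a),t_j(\by)(a))$ converges as
      $j \to \infty$, for all $a \in I$.
    \item If $t_j(\by) = t_j(\by')$, then
      $t_{j+1}(\by) = t_{j+1}(\by')$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We build decreasing Borel sets $T_j$ and $2^j$-to-one Borel surjections
  $\pi_j \from T \to T_j$ sending tuples to $N$-close ones, starting with
  the identity on $T_0 = T$. Fix a neighborhood basis $(V_k)_{k \in \N}$.
  For $\by' \in T_j$, let $k(\by')$ be the least $k$ such that
  $\sigma(\by(a),\by'(a))V_k$ is contained in $N$ and has diameter at
  most $2^{-j}$, for all $a \in I$ and $\by \in \pi_j^{-1}(\by')$. By
  Proposition \ref{embeddings:pairing}, we can partition
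  $\{\by' \in T_j \mid k(\by') = k\}$ into $V_k$-close pairs, for all
  $k$. Put one member of each pair in $S_j$ and the other in $T_{j+1}$,
  and let $t_j(\by) \in S_j$ and $\pi_{j+1}(\by) \in T_{j+1}$ be the
  members of the pair containing $\pi_j(\by)$. Then
  $\sigma(\by(a),t_j(\by)(a))$ and $\sigma(\by(a),\pi_{j+1}(\by)(a))$ lie
  in $N$, and within $d^*$-distance $2^{-j}$ of
  $\sigma(\by(a),\pi_j(\by)(a))$. As $d^*$ is complete, the proposition
  follows.
\end{proof}

Fix a realization of $\sigma$ with group $\Gamma$, Mackey range $W$, and
Mackey map $q$.

\begin{proposition} \label{embeddings:separation}
  Suppose that a tower is partitioned into Borel sets $M_j$, for
  $j \in \N$, that each $N_j$ is a neighborhood, and that
  $\Delta \subseteq \Gamma$ is finite. Then there are disjoint Borel sets
  $T^0,T^1 \subseteq \bigcup_j M_j$ such that:
  \begin{enumerate}
    \item The sets $\gamma T^0(a)$ and $T^1(b)$ are disjoint for all
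      $\gamma \in \Delta$ and $a,b \in I$.
    \item Off a small set, every tuple in $M_j$ is $N_j$-close to one in
      $M_j \cap T^i$, for all $i < 2$ and $j \in \N$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Set $m = 1 + |\Delta||I|^2$, and fix neighborhoods $V_j$ with
  $V_j^m \subseteq N_j$. Deleting small invariant sets as we go, we first
  partition each $M_j$ into $V_j$-close pairs, and give one member of
  each pair to $T^0$ and the other to $T^1$.

  We then treat the triples $(\gamma,a,b)$ one at a time. The equation
  $\gamma \cdot \by(a) = \theta(\by)(b)$ defines a partial Borel
  injection $\theta$ from $T^0$ to $T^1$, and the concatenations of $\by$
  with $\theta(\by)$ form a tower. For all $j$ and $k$, partition those
  with $\by \in M_j$ and $\theta(\by) \in M_k$ into
  $(V_j \cap V_k)$-close pairs, and order each pair in a Borel manner. If
  a pair comes from $\by$ and $\by'$, then remove $\by$ from $T^0$ and
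  $\theta(\by')$ from $T^1$, while keeping $\by'$ and $\theta(\by)$. This
  ensures (1) for $(\gamma,a,b)$, and every tuple removed from
  $M_j \cap T^i$ is $V_j$-close to one that remains. As there are $m$
  steps in all, (2) holds at the end.
\end{proof}

The proof of the following lifting theorem borrows the diagonalization
used in Glimm-Effros-style embeddings. However, the point $\phi(x)$ is
constrained by $r(x)$, and there may be continuum-many such constraints.
We therefore build a countable system of towers without reference to $x$,
and show that every $x$ has a path through it.

\begin{theorem} \label{embeddings:lifting}
  Suppose that $E$ is hyperfinite and $r \from X \to W \setminus W_0$ is
  $\rho$-equivariant. Then there is an embedding $(\phi,u)$ of $\rho$
  into $\sigma$ such that $r(x) = u(x) \cdot q(\phi(x))$ for all
  $x \in X$.
\end{theorem}

\begin{proof}
  By \cite[Theorem 7.1]{DJK}, we can assume that $E$ is the restriction
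  of eventual equality $E_0$ to a Borel set $X \subseteq 2^\N$. By
  pulling $\rho$ and $r$ back through a Borel retraction of $[X]_{E_0}$
  onto $X$ whose graph is contained in $E_0$, we can assume that $X$ is
  $E_0$-invariant. For $a \in 2^n$, let $x^a$ be the result of replacing
  the first $n$ digits of $x$ with $a$.

  Fix a Polish topology on $W$ making the action continuous, and a Polish
  topology $\tau_0$ on $Y$ that refines that of the realization and makes
  $q$ continuous. Baire category always refers to the topology of the
  realization. Fix increasing finite symmetric sets $\Delta_n$ with union
  $\Gamma$ and $\Delta_0 = \{1_\Gamma\}$.

  A \emph{cell} $c$ of level $n$ consists of a tower $T_c$ of
  $2^n$-tuples, a \emph{digit} $i_c < 2$, open sets $O_{c,a} \subseteq G$
  for $a \in 2^n$, and a neighborhood $N_c$, such that each $O_{c,a}N_c$
  has diameter at most $2^{-n}$.

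  Every $\Gamma$-orbit $\omega \subseteq Y \times G$ is the graph of a
  function on an $F$-class satisfying
  $\omega(y') = \omega(y)\sigma(y,y')$. We say that $(x,\omega)$
  \emph{realizes} $c$ if there is a tuple $\by \in T_c$ in this class
  such that
  \[
    \rho(x^a,x)\,\omega(\by(a)) \in O_{c,a} \quad \text{for all }
    a \in 2^n.
  \]
  We say that $x$ \emph{accepts} $c$ if the union of the orbits $\omega$
  for which $(x,\omega)$ realizes $c$ is comeager in $r(x)$. This is a
  Borel condition on $x$. It does not depend on the first $n$ digits of
  $x$. Indeed, if $x' = x^b$ with $b \in 2^n$, then $\rho(x',x)$ maps
  $r(x)$ homeomorphically to $r(x')$, and $(x,\omega)$ realizes $c$ if
  and only if $(x',\rho(x',x) \cdot \omega)$ does.

  \begin{lemma} \label{embeddings:cells}
    There are countable sets $\calC_n$ of cells of level $n$,
    \emph{parents} $c^0,c^1 \in \calC_n$ for each $c \in \calC_{n+1}$,
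    and Polish topologies $\tau_0 \subseteq \tau_1 \subseteq \cdots$ with
    complete metrics $d_n$, such that the following hold for all $n$:
    \begin{enumerate}
      \item The floors of the cells in $\calC_n$ are pairwise disjoint,
        $\tau_{n+1}$-closed, and of $d_k$-diameter at most $2^{-n}$ for
        all $k \le n$.
      \item If $c \in \calC_n$ and $a,b \in 2^n$, then a single
        $\gamma \in \Gamma$ sends $\by(a)$ to $\by(b)$ for all
        $\by \in T_c$.
      \item If $c,c' \in \calC_n$ have different digits, then
        $\gamma T_c(a) \cap T_{c'}(b) = \emptyset$ for all
        $\gamma \in \Delta_n$ and $a,b \in 2^n$.
      \item If $c \in \calC_{n+1}$ and $k < 2$, then the tuple
        $a \mapsto \by(a \cat k)$ is in $T_{c^k}$ for all $\by \in T_c$,
        and $O_{c,a \cat k}$ meets $O_{c^k,a}N_{c^k}$ for all
        $a \in 2^n$.
      \item Every $x \in X$ accepts cells in $\calC_0$ with either digit.
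      \item Let $x_k$ be the result of setting $x(n)$ equal to $k$. If
        $x_k$ accepts a cell $c_k \in \calC_n$ with digit $k$ for both
        $k < 2$, then for both $i < 2$, the point $x$ accepts a cell in
        $\calC_{n+1}$ with digit $i$ and parents $c_0$ and $c_1$.
    \end{enumerate}
  \end{lemma}

  \begin{proof}
    Once $\calC_n$ is defined, we obtain $\tau_{n+1}$ by a change of
    topology. Proposition \ref{embeddings:pairing} yields two disjoint
    Borel subsets of $Y$ meeting every $F$-class off a small set. Give
    them different digits, cut them into countably-many Borel sets of
    $d_0$-diameter at most one, and set $O_{c,\emptyset} = N_c = G$. This
    defines $\calC_0$. By Proposition \ref{ranges:small}, the generic
    orbit in $r(x)$ realizes one of the countably-many cells with a given
    digit. As invariant Borel sets are meager or comeager in $r(x)$,
    condition (5) follows.

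    Given $\calC_n$, apply Proposition \ref{embeddings:splitting} to each
    $T_c$ and $N_c$ to obtain sets $S_{c,j}$ and functions $t_j$. Fix
    countable bases for $G$ and for its neighborhoods. A \emph{pattern}
    consists of cells $c_0,c_1 \in \calC_n$ with digits $0$ and $1$, a
    basic neighborhood $N$, and basic open sets $O_b$ and $\Omega_a$, for
    $b \in 2^{n+1}$ and $a \in 2^n$, such that:
    \begin{itemize}
      \item Each $O_bN^3$ has diameter at most $2^{-n-1}$.
      \item Each $O_{a \cat k}$ meets $O_{c_k,a}N_{c_k}$.
      \item Each $\Omega_a^{-1}\Omega_a \cup \Omega_a\Omega_a^{-1}$ is
        contained in $N$.
    \end{itemize}
    List the patterns so that each appears infinitely often. For the
    $j$th pattern, join $\by_0 \in S_{c_0,j}$ to $\by_1 \in S_{c_1,j}$ if
    they lie in the same class and
    $\sigma(\by_0(a),\by_1(a)) \in \Omega_a$ for all $a$. Identify such
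    an edge with the tuple $a \cat k \mapsto \by_k(a)$, and let $M_j$ be
    a Borel maximal matching. Edges with a common endpoint are $N$-close,
    so every edge is $N$-close to one in $M_j$.

    The sets $M_j$ partition a tower. Apply Proposition
    \ref{embeddings:separation} with $\Delta_{n+1}$ and the neighborhoods
    from the patterns, and cut each $M_j \cap T^i$ into countably-many
    Borel sets satisfying (2) and the diameter bounds in (1). Make each
    piece into a cell $c$ with digit $i$, using the $j$th pattern to set
    $O_{c,b} = O_bN^2$, $N_c = N$, and $c^k = c_k$. This defines
    $\calC_{n+1}$, and conditions (1)--(4) are immediate.

    To see (6), note that the generic orbit $\omega \subseteq r(x)$
    avoids the deleted small sets, and admits tuples $\by_k \in T_{c_k}$
    with $\rho(x^{a \cat k},x)\omega(\by_k(a)) \in O_{c_k,a}$ for all $a$
    and $k$. Set $\by^j(a \cat k) = t_j(\by_k)(a)$. Then the elements
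    \[
      g^j_b = \rho(x^b,x)\,\omega(\by^j(b)) \quad \text{and} \quad
      h^j_a = \sigma(\by^j(a \cat 0),\by^j(a \cat 1))
    \]
    converge as $j \to \infty$, and
    $g^j_{a \cat k} \in O_{c_k,a}N_{c_k}$. So there is a pattern with
    cells $c_0$ and $c_1$ whose sets $O_b$ and $\Omega_a$ contain the
    corresponding limits. Fix an index $j$ of this pattern so large that
    $g^j_b \in O_b$ and $h^j_a \in \Omega_a$ for all $a$ and $b$. Then
    $\by^j$ is an edge of the $j$th graph, so it is $N^2$-close to a
    tuple in $M_j \cap T^i$. That tuple witnesses that $(x,\omega)$
    realizes a cell with digit $i$ and parents $c_0$ and $c_1$. As there
    are only countably-many cells, $x$ accepts one of these.
  \end{proof}

  Enumerate each $\calC_n$. Let $c_0(x)$ be the first cell in $\calC_0$
  with digit $x(0)$ that $x$ accepts. In the notation of (6), let
  $c_{n+1}(x)$ be the first cell in $\calC_{n+1}$ with digit $x(n+1)$ and
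  parents $c_n(x_0)$ and $c_n(x_1)$ that $x$ accepts. Then $c_n$ is Borel
  and does not depend on the first $n$ digits of $x$. Set
  \[
    D_n(x) = T_{c_n(x)}(x \res n) \quad \text{and} \quad
    O_n(x) = O_{c_n(x), x \res n}.
  \]
  These sets are non-empty, and the former decrease by (4). By (1), every
  sequence of points $y_n \in D_n(x)$ converges in each $\tau_k$ to the
  unique point $\phi(x) \in \bigcap_n D_n(x)$. By (4) and the definition
  of a cell, all sequences of points $g_n \in O_n(x)$ converge to a
  common limit $u(x)$. Both $\phi$ and $u$ are pointwise limits of Borel
  functions.

  Suppose that $x$ and $x'$ agree from $m$ on. For $n \ge m$, fix an
  orbit $\omega$ in the fiber of $r(x)$ and a tuple $\by$ witnessing that
  $(x,\omega)$ realizes $c_n(x) = c_n(x')$. Set $y_n = \by(x \res n)$,
  $y_n' = \by(x' \res n)$, $g_n = \omega(y_n) \in O_n(x)$, and
  $g_n' = \rho(x',x)\omega(y_n') \in O_n(x')$. By (2) and (4), there
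  exists $\gamma \in \Gamma$, independent of $n$, for which
  $y_n' = \gamma \cdot y_n$. Moreover,
  \[
    r(x) = g_n \cdot q(y_n) \quad \text{and} \quad
    \rho(x,x') = g_n\,\sigma(y_n,\gamma \cdot y_n)\,(g_n')^{-1}.
  \]
  Passing to the limit, we see that $(\phi,u)$ is a homomorphism and
  $r(x) = u(x) \cdot q(\phi(x))$.

  Finally, if $\phi(x') = \gamma \cdot \phi(x)$ and
  $\gamma \in \Delta_m$, then (3) ensures that $x(n) = x'(n)$ for all
  $n \ge m$. So $(\phi,u)$ is a reduction, and the case $m = 0$ shows
  that $\phi$ is injective.
\end{proof}

We write $\rho \sqsubseteq \sigma$ if $\rho$ is isomorphic to the
restriction of $\sigma$ to an $F$-invariant Borel set, and $\rho_\N$ for
the pullback of $\rho$ through the projection $X \times \N \to X$. The
following adapts standard arguments from \cite[\S2]{DJK}.

\begin{proposition} \label{embeddings:compressible}
  The following hold:
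  \begin{enumerate}
    \item If $E$ is compressible and $(\phi,u)$ embeds $\rho$ into
      $\sigma$, then $\rho$ is isomorphic to $\sigma \res [\phi(X)]_F$.
      In particular, if $E$ is compressible, then $\rho$ is isomorphic to
      $\rho_\N$.
    \item If $E$ and $F$ are compressible and $\rho$ reduces to $\sigma$,
      then $\rho \sqsubseteq \sigma$.
    \item If $\rho \sqsubseteq \sigma$ and $\sigma \sqsubseteq \rho$,
      then $\rho$ and $\sigma$ are isomorphic.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By \cite[\S2]{DJK}, if $A$ is Borel and $F \res A$ is compressible,
  then there is a Borel bijection $\theta \from A \to [A]_F$ whose graph
  is contained in $F$. Together with $y \mapsto \sigma(y,\theta(y))$, it
  is an isomorphism of the corresponding restrictions of $\sigma$, which
  gives (1). As reductions are countable-to-one, a reduction to $\sigma$
  yields an embedding into $\sigma_\N$, so (2) follows from (1). The
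  Schr\"oder-Bernstein argument gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:reduction}]
  If $(\phi,u)$ is a homomorphism, then $x \mapsto u(x) \cdot q(\phi(x))$
  is $\rho$-equivariant, and it is faithful when $(\phi,u)$ is a
  reduction. So Proposition \ref{ranges:universal} gives the forward
  implications, where we ignore the marking of $W$ in (1).

  Conversely, suppose that $f \from Z \to W$ is equivariant and Borel,
  and set $r = f \circ p$. On $r^{-1}(W \setminus W_0)$, define
  $(\phi,u)$ by Theorem \ref{embeddings:lifting}. As marked points have
  countable fibers, we can extend $\phi$ and $u$ to Borel functions on
  $X$ satisfying $r(x) = u(x) \cdot q(\phi(x))$. On $r^{-1}(W_0)$, the
  faithfulness of $q$ ensures that $(\phi,u)$ is a homomorphism, and it
  is a reduction if $r$ is faithful. The two parts of $X$ are sent to
  disjoint $F$-invariant sets, so (1) and (2) follow. Proposition
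  \ref{embeddings:compressible} then gives (3).
\end{proof}

\section{Invariant measures} \label{measures}

A \emph{decomposition} of $E$ over a standard Borel space $T$ consists of
an $E$-invariant Borel function $e \from X \to T$ and a Borel assignment
$t \mapsto \mu_t$ of ergodic $E$-invariant probability measures with
$\mu_t(e^{-1}(t)) = 1$. Once a decomposition is fixed, we say that a set
is \emph{null} if it is contained in a Borel set that is $\mu_t$-null for
all $t$, and we use \emph{almost everywhere} accordingly. If $E$ is not
compressible, then the Farrell-Varadarajan theorem (see
\cite[Theorem 3.3]{KM}) provides a decomposition listing all of the
ergodic invariant probability measures, which we call the \emph{ergodic
decomposition}.

We say that a $\rho$-equivariant function $p \from X \to Z$ is
\emph{sufficient} if every $\rho$-equivariant function from $X$ to a
$G$-space agrees almost everywhere with $f \circ p$, for some equivariant
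Borel function $f$ defined on an invariant Borel subset of $Z$.

Let $L$ be the compact convex metrizable space of $1$-Lipschitz functions
from $(G,d)$ to $[0,1]$, with the topology of pointwise convergence and
the continuous affine action $(h \cdot \ell)(g) = \ell(gh)$. Sending $C$
to $g \mapsto d(gC,1_G)$, and the empty set to $1$, embeds $\calF(G)$
equivariantly into $L$. So every $G$-space embeds into $L^\N$.

\begin{proposition} \label{measures:dense}
  Suppose that $(e,(\mu_t)_{t \in T})$ is a decomposition of $E$. Then
  there are $\rho$-equivariant functions $a_n \from X \to L$ that, for
  every $t$, are dense among all such functions for convergence in
  $\mu_t$-measure. Moreover, the Mackey map of every realization making
  $e$ and the functions $a_n$ continuous is sufficient.
\end{proposition}

\begin{proof}
  Fix a countable dense set $D \subseteq G$, a probability measure $\eta$
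  on $D$ charging every point, and increasing finite algebras $\calA_n$
  whose union $\calA$ generates the Borel subsets of $X$. We identify
  elements of $L$ with their restrictions to $D$. The \emph{$t$-code} of
  a Borel function $a \from X \to L$ is the point of
  $[0,1]^{\calA \times D}$ given by
  $k(A,g) = \int_A a(x)(g)\,d\mu_t(x)$. Let $K_t$ be the set of
  $t$-codes of $\rho$-equivariant functions.

  A Borel function into $L$ becomes $\rho$-equivariant once it is
  redefined to be $0$ on the classes where equivariance fails. It follows
  that the $\rho$-equivariant functions form a closed, bounded, convex
  subset of $L^2(\mu_t \times \eta)$. This set is weakly compact, and
  coding is an affine homeomorphism from it, with the weak topology, to
  $K_t$.

  Let $A_n(x)$ be the atom of $\calA_n$ containing $x$. Let
  $\delta(t,k,x)$ be the function
  $g \mapsto \lim_n k(A_n(x),g)/\mu_t(A_n(x))$ when this defines an
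  element of $L$, and $0$ otherwise. By martingale convergence, if $k$ is
  the $t$-code of $a$, then $\delta(t,k,\cdot) = a$ on a $\mu_t$-conull
  set. So $k \in K_t$ if and only if $\delta(t,k,\cdot)$ has $t$-code $k$
  and is equivariant on $\mu_t$-almost every class, which is a Borel
  condition on $(t,k)$. As each $K_t$ is compact, there are Borel
  functions $k_n$ such that $\{k_n(t) \mid n \in \N\}$ is dense in $K_t$
  (see \cite[Theorems 28.8 and 12.13]{Kec}). Close this family under
  rational convex combinations, so that the coded functions are norm
  dense by Mazur's theorem. Then the functions
  $a_n(x) = \delta(e(x),k_n(e(x)),x)$, corrected as above, are as
  desired.

  Suppose now that $e$ and each $a_n$ are continuous. Then
  $(x,g) \mapsto e(x)$ and $(x,g) \mapsto g \cdot a_n(x)$ are constant on
  each orbit closure $z$, say with values $\bar e(z)$ and $\bar a_n(z)$.
  Given a $\rho$-equivariant function $r \from X \to L$, let $n_k(t)$ be
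  the least $n$ for which $a_n$ is within $2^{-k}$ of $r$ in
  $L^2(\mu_t \times \eta)$. Then $f(z) = \lim_k \bar a_{n_k(\bar e(z))}(z)$
  is equivariant on the invariant Borel set where it is defined, and
  $r = f \circ p$ almost everywhere. The general case follows by
  embedding the target into $L^\N$.
\end{proof}

Given a $G$-space $Z$ and a measure $\lambda$ on $G \times Z$, let
$\lambda^-$ and $\lambda^+$ be its images under $(g,z) \mapsto z$ and
$(g,z) \mapsto g \cdot z$. We call $\lambda$ a \emph{transport} from
$\lambda^-$ to $\lambda^+$. We say that two measures on $Z$ are
\emph{similar} if they agree on the invariant Borel sets. For locally
compact groups, Thorisson has shown that similar probability measures
admit transports (see \cite{Tho}). We need to find transports in a Borel
manner, and for this we use Kellerer's duality theorem (see
\cite[\S\S2--3]{Kel}, and also \cite{HS}). It states that if $m$ and $m'$
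are Borel probability measures on a Polish space $Z$ and
$R \subseteq Z \times Z$ is analytic, then
\[
  \sup_\pi \pi(R) = \inf \{ m(A) + m'(B) \mid
  R \subseteq (A \times Z) \cup (Z \times B) \},
\]
where $\pi$ ranges over the couplings of $m$ and $m'$, and $A$ and $B$
over the Borel sets.

\begin{proposition} \label{measures:transport}
  Suppose that $p \from X \to Z$ is sufficient for a decomposition
  $(e,(\mu_t)_{t \in T})$, and that $t \mapsto m_t'$ is a Borel
  assignment of probability measures similar to $m_t = p_*\mu_t$. Then
  there is a Borel assignment of transports from $m_t$ to $m_t'$.
\end{proposition}

\begin{proof}
  We can assume that $Z$ is Polish and the action is continuous. Let
  $\calL$ be the set of Borel functions $h \from Z \to [0,1]$ satisfying
  $|h(g \cdot z) - h(z)| \le d(g,1_G)$, and set
  $\|m - m'\| = \sup_{h \in \calL} |\int h\,dm - \int h\,dm'|$. Let $V_s$
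  be the open $d$-ball of radius $s$ about $1_G$.

  \begin{lemma} \label{measures:short}
    Suppose that $m$ and $m'$ are similar probability measures. Then
    there is a transport $\lambda$ from $m$ to $m'$. If
    $0 < \epsilon \le 1$ and $\|m - m'\| < \epsilon^2/2$, then there is
    one with $\lambda(V_\epsilon \times Z) \ge 1 - \epsilon$.
  \end{lemma}

  \begin{proof}
    For open $V \subseteq G$, set
    $R_V = \{(z,g \cdot z) \mid g \in V \text{ and } z \in Z\}$. By the
    Jankov-von Neumann uniformization theorem, every finite measure on
    $R_V$ lifts to $V \times Z$.

    If $R_G \subseteq (A \times Z) \cup (Z \times B)$, then
    $Z \setminus A$ and $Z \setminus B$ have disjoint saturations, so
    they are separated by an invariant Borel set, and therefore
    $m(A) + m'(B) \ge 1$. By duality, we can transport at least half of
    $m$ onto a part of $m'$. The remainders are again similar, so
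    iterating and summing yields a transport.

    Suppose next that
    $R_{V_\epsilon} \subseteq (A \times Z) \cup (Z \times B)$. Then the
    analytic sets $V_{\epsilon/2} \cdot (Z \setminus A)$ and
    $V_{\epsilon/2} \cdot (Z \setminus B)$ are disjoint, so there is a
    Borel set $C$ containing the former and missing the latter. Let
    $h(z)$ be the infimum of $\epsilon/2$ and the numbers $s$ for which
    $\{g \in V_s \mid g \cdot z \in C\}$ is non-meager. Then
    $h \in \calL$, $h = 0$ off $A$, and $h = \epsilon/2$ off $B$, so
    $\|m - m'\| \ge (\epsilon/2)(1 - m(A) - m'(B))$. By duality, some
    coupling gives $R_{V_\epsilon}$ measure greater than $1 - \epsilon$.
    Lift this part, and apply the first assertion to the remainders.
  \end{proof}

  By sufficiency, the functions $a_n$ of Proposition \ref{measures:dense}
  are almost everywhere of the form $\bar a_n \circ p$, where
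  $\bar a_n \from Z \to L$ is equivariant and Borel. If $h \in \calL$,
  then $\hat h(z)(g) = h(g \cdot z)$ defines an equivariant function into
  $L$. So for each $t$, some sequence of the functions $\bar a_n$
  converges to $\hat h$ on an $m_t$-conull set. The set of convergence is
  invariant and Borel, hence conull for every measure similar to $m_t$.
  For such measures, $\|m - m'\|$ can therefore be computed using only
  the countably-many functions $z \mapsto \bar a_n(z)(1_G)$.

  Equip $G \times Z$ with the maximum of $d$ and a compatible metric on
  $Z$, and let $d_P$ be the corresponding Prokhorov metric. The set $C_t$
  of transports from $m_t$ to $m_t'$ is closed and non-empty. If
  $\lambda^- = m_t$ and $\|\lambda^+ - m_t'\| < \epsilon^2/2$, then some
  element of $C_t$ is within $d_P$-distance $\epsilon$ of $\lambda$. To
  see this, take a random triple $(g',g,z)$ such that $(g,z)$ has law
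  $\lambda$ and the law of $(g',g \cdot z)$ is the transport from
  $\lambda^+$ to $m_t'$ given by Lemma \ref{measures:short}. Then the law
  of $(g'g,z)$ is in $C_t$, and $d(g'g,g) < \epsilon$ with probability at
  least $1 - \epsilon$.

  Fix a countable algebra generating the Borel subsets of $Z$. Consider
  the countably-many functions $\kappa$ on $Z$ that are simple for this
  algebra and whose values are finitely supported rational probability
  measures on a fixed countable dense set $D \subseteq G$. Set
  $\lambda_{t,\kappa} = \int \kappa(z) \times \delta_z\,dm_t(z)$. If
  $\lambda \in C_t$, then $d_P(\lambda_{t,\kappa},\lambda)$ and
  $\|\lambda_{t,\kappa}^+ - m_t'\|$ can simultaneously be made
  arbitrarily small, by first moving $g$ to a nearby point of $D$ and
  then approximating in total variation.

  It follows that $C_t$ meets an open set $U$ if and only if there exist
  $\kappa$ and a rational $\epsilon \in (0,1]$ such that
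  $\|\lambda_{t,\kappa}^+ - m_t'\| < \epsilon^2/2$ and the $d_P$-distance
  from $\lambda_{t,\kappa}$ to the complement of $U$ exceeds $\epsilon$.
  This condition is Borel in $t$, so the Kuratowski-Ryll-Nardzewski
  selection theorem completes the proof.
\end{proof}

Sufficiency also allows us to approximate measure-preserving maps that
respect $G$-orbits by maps that respect $F$-classes. The use of
augmenting paths below follows Elek-Lippner and Lyons-Nazarov (see
\cite{EL, LN}).

\begin{proposition} \label{measures:matching}
  Suppose that $q \from Y \to Z$ is sufficient for a decomposition of $F$
  with measures $\nu_t$, that $V \subseteq G$ is open, and that
  $\epsilon > 0$. Suppose also that $\psi \from A \to B$ is a Borel
  bijection between Borel subsets of $Y$ that preserves every $\nu_t$,
  and that $q(\psi(y)) \in V \cdot q(y)$ for all $y \in A$. Then there is
  a Borel bijection $\theta$ between conull subsets of $A$ and $B$, whose
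  graph is contained in $F$, such that
  $\nu_t(\{y \mid \sigma(\theta(y),y) \notin V\}) \le \epsilon$ for all
  $t$.
\end{proposition}

\begin{proof}
  Form a bipartite graph on the disjoint union of $A$ and $B$ by joining
  $y \in A$ to $y' \in B$ if $y' \mathrel{F} y$ and $\sigma(y',y) \in V$.
  Given a Borel set $A' \subseteq A$, let $\partial A'$ be the set of its
  neighbors, and let $r(y')$ be the closure of
  $\{\sigma(y',y) \mid y \in A' \cap [y']_F\}$. Then
  $r \from Y \to \calF(G)$ is $\sigma$-equivariant, so it factors through
  $q$ almost everywhere. For almost all $y \in A'$, there is therefore
  some $g \in V$ with $r(\psi(y)) = g\,r(y)$. As $1_G \in r(y)$, the set
  $r(\psi(y))$ meets $V$, so $\psi(y) \in \partial A'$. Hence
  $\nu_t(\partial A') \ge \nu_t(A')$ for all $t$.

  Fix $k \ge 1/\epsilon$. By the proof of \cite[Lemma 7.3]{KM}, there is
  a Borel $\N$-coloring of the paths of length at most $2k+1$ in which
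  distinct paths of the same color are disjoint. Starting from the empty
  matching, run through the colors, each infinitely often, and augment
  along all augmenting paths of the current color. Each augmentation
  affects at most $2k+2$ vertices and permanently matches a new point of
  $A$. So the $\nu_t$-measures of the sets of affected vertices sum to at
  most $2k+2$, and the matchings stabilize almost everywhere by the
  Borel-Cantelli lemma. Off an invariant null set, the limit has no
  augmenting path of length at most $2k+1$.

  Let $A_0$ be the set of unmatched points of $A$, and let $A_{i+1}$
  consist of $A_0$ and the partners of the points of $\partial A_i$. For
  $i \le k$, almost every point of $\partial A_i$ is matched, so
  $\nu_t(A_{i+1}) \ge \nu_t(A_0) + \nu_t(A_i)$. Hence
  $\nu_t(A_0) \le \epsilon$. Now extend the matching to a Borel maximal
  matching of $F \cap (A \times B)$. The remaining subsets of $A$ and $B$
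  have disjoint saturations and equal $\nu_t$-measure, so they are null
  by ergodicity.
\end{proof}

We can now carry out a back-and-forth argument, in the tradition of Dye
and Krieger, for all of the measures simultaneously.

\begin{theorem} \label{measures:isomorphism}
  Suppose that $E$ and $F$ are hyperfinite and have decompositions over
  $T$, with measures $\mu_t$ and $\nu_t$, for which all small sets are
  null. Suppose also that $p \from X \to Z$ and $q \from Y \to Z$ are
  sufficient for $\rho$ and $\sigma$, and that $p_*\mu_t$ and $q_*\nu_t$
  are similar for all $t$. Then the restrictions of $\rho$ and $\sigma$
  to some conull invariant Borel sets are isomorphic.
\end{theorem}

\begin{proof}
  We ignore null sets until the last paragraph. A \emph{link} is a pair
  $(\phi,u)$ consisting of a Borel bijection $\phi \from X \to Y$ sending
  each $\mu_t$ to $\nu_t$ and a Borel function $u \from X \to G$ such
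  that $p(x) = u(x) \cdot q(\phi(x))$. Its \emph{inverse}
  $(\phi^{-1},(u \circ \phi^{-1})^{-1})$ is a link in the opposite
  direction.

  \begin{lemma}
    There is a link.
  \end{lemma}

  \begin{proof}
    Apply Proposition \ref{embeddings:splitting} to $\rho$ and the tower
    of all $1$-tuples, and set $v(x) = \lim_j \rho(t_j(x),x)$. The
    relation $\exists j \ t_j(x) = t_j(x')$ is a Borel subequivalence
    relation of $E$ with infinite classes, on which
    $v(x)\rho(x,x') = v(x')$. So $v(x) \cdot p(x)$ is constant on its
    classes. The conditional measures of $\mu_t$ over this function are
    then invariant for the subrelation, hence atomless. By passing to
    cohomologous cocycles, we can therefore assume that the conditional
    measures of $\mu_t$ over $p$, and of $\nu_t$ over $q$, are atomless.

    Suppose that a probability measure $m$ on a Borel subset of $[0,1]$
    has atomless conditional measures $m^z$ over a Borel function $r$.
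    Then $\omega \mapsto (r(\omega), m^{r(\omega)}([0,\omega]))$ is an
    isomorphism of $m$ with the product of $r_*m$ and Lebesgue measure,
    whose inverse is given by the quantile functions. Both maps can be
    chosen to be Borel in $m$, since conditional measures are limits of
    martingales.

    Proposition \ref{measures:transport} yields a Borel assignment of
    transports $\lambda_t$ from $q_*\nu_t$ to $p_*\mu_t$. Equip
    $G \times Z \times [0,1]$ with the product of $\lambda_t$ and
    Lebesgue measure. Apply the previous paragraph to $p$, to
    $(g,z,s) \mapsto g \cdot z$, to $(g,z,s) \mapsto z$, and to $q$. This
    gives isomorphisms
    \[
      X \to Z \times [0,1] \to G \times Z \times [0,1] \to
      Z \times [0,1] \to Y,
    \]
    Borel in $t$, such that if $x$ is sent to $(g,z,s)$ and then to $y$,
    then $p(x) = g \cdot z$ and $q(y) = z$. Taking $t = e(x)$, set
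    $\phi(x) = y$ and $u(x) = g$.
  \end{proof}

  Fix realizations of $\rho$ and $\sigma$, compatible complete metrics,
  and enumerations of the two groups. The \emph{index} of a pair of
  related points is the position of the first group element sending the
  one to the other.

  We say that a link \emph{respects} a finite Borel subequivalence
  relation $R$ of $E$ if it is a homomorphism from the restriction of
  $\rho$ to $R$ into $\sigma$. In this case, its inverse respects
  $\phi(R)$. We say that links $(\phi,u)$ and $(\phi',u')$ are
  \emph{$\epsilon$-close} if, off a set of measure at most $\epsilon$ for
  every $t$, the function $\phi'$ is within $\epsilon$ of $\phi$ and $u'$
  is within $d^*$-distance $\epsilon$ of $u$, and the same is true of the
  inverse links.

  \begin{lemma} \label{measures:step}
    Suppose that $R \subseteq R'$ are finite Borel subequivalence
    relations of $E$, a link $(\phi,u)$ respects $R$, and $\epsilon > 0$.
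    Then there is an $\epsilon$-close link $(\phi',u')$ respecting $R'$
    such that $\phi'(R) = \phi(R)$. Moreover, the images under $\phi$ and
    $\phi'$ of each pair in $R$ have the same index, as do the preimages
    of each pair in $\phi(R)$.
  \end{lemma}

  \begin{proof}
    We cut $X$ into countably-many $R'$-invariant Borel pieces, and treat
    them separately with summable bounds on the exceptional sets. We can
    thus assume that there are a Borel transversal $X_*$ of $R'$ and
    Borel functions $x \mapsto x_{il}$ on $X_*$, for $i < k$ and
    $l < n_i$, that enumerate $[x]_{R'}$ without repetition, such that
    $x_{00} = x$ and the sets $\{x_{il} \mid l < n_i\}$ are the
    $R$-classes. Set $X_{il} = \{x_{il} \mid x \in X_*\}$ and
    \begin{align*}
      \alpha_{il}(x) & = \rho(x_{il},x)\,u(x), \\
      w_i(x) & = u(x_{i0})^{-1}\rho(x_{i0},x)\,u(x), \\
      \beta_{il}(x) & = \sigma(\phi(x_{i0}),\phi(x_{il})).
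    \end{align*}
    As $(\phi,u)$ is a link respecting $R$, we have
    \[
      q(\phi(x_{i0})) = w_i(x) \cdot q(\phi(x)) \quad \text{and} \quad
      u(x_{il}) = \alpha_{il}(x)\,w_i(x)^{-1}\beta_{il}(x).
    \]
    By cutting further, we can assume that $\alpha_{il}$, $w_i$, and
    $\beta_{il}$ take values in open sets $U_{il}$, $V_i$, and $U_{il}'$
    such that the sets $U_{il}V_i^{-1}U_{il}'$, $X_{il}$, and
    $\phi(X_{il})$ have diameter at most $\epsilon$. We can also assume
    that the indices of $(x_{il},x_{il'})$ and
    $(\phi(x_{il}),\phi(x_{il'}))$ do not depend on $x$.

    For $0 < i < k$, apply Proposition \ref{measures:matching} to $V_i$
    and the map $\phi(x) \mapsto \phi(x_{i0})$ to obtain
    $\theta_i \from \phi(X_*) \to \phi(X_{i0})$, and let $\theta_0$ be
    the identity. Define measure-preserving bijections $\xi_i$ of $X_*$
    by $\theta_i(\phi(x)) = \phi(\xi_i(x)_{i0})$, and set
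    \[
      \phi'(x_{il}) = \phi(\xi_i(x)_{il}) \quad \text{and} \quad
      u'(x_{il}) = \alpha_{il}(x)\,\sigma(\phi(x),\phi'(x_{il})).
    \]
    The cocycle identity shows that $(\phi',u')$ is a link respecting
    $R'$, and the assertions concerning $\phi'(R)$ and the indices are
    clear. Furthermore, $\phi'(X_{il}) = \phi(X_{il})$ and
    \[
      u'(x_{il}) = \alpha_{il}(x)\,
      \sigma(\theta_i(\phi(x)),\phi(x))^{-1}\,\beta_{il}(\xi_i(x)).
    \]
    So off a set whose measure can be made uniformly as small as we wish,
    both $u$ and $u'$ map $X_{il}$ into $U_{il}V_i^{-1}U_{il}'$. As
    inversion preserves $d^*$, the links are $\epsilon$-close.
  \end{proof}

  Write $E$ as an increasing union of finite Borel equivalence relations
  $E^n$. Every finite Borel subequivalence relation $R$ of $E$ extends to
  another one, $R'$, such that $[x]_{E^n} \subseteq [x]_{R'}$ off a set
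  of $\mu_t$-measure at most $2^{-n}$ for all $t$. Indeed, choose
  $m = m(t) \ge n$ sufficiently large in a Borel manner, and on
  $e^{-1}(t)$, let $R'$ agree with $E^m$ on the $R$-invariant set
  $\{x \mid [x]_R \subseteq [x]_{E^m}\}$ and with $R$ elsewhere. The same
  is true of $F$.

  Apply Lemma \ref{measures:step} alternately to links and their
  inverses, starting from equality. We obtain links $(\phi_n,u_n)$, each
  $2^{-n}$-close to the next, that respect finite Borel equivalence
  relations $R_n$ such that $R_n$ increases to $E$ and $\phi_n(R_n)$
  increases to $F$ almost everywhere. By the Borel-Cantelli lemma,
  $\phi_n$, $\phi_n^{-1}$, and $u_n$ converge almost everywhere to Borel
  functions $\phi$, $\psi$, and $u$. For each $t$, the first two are
  measure-preserving and mutually inverse, since composition of
  measure-preserving maps is continuous for convergence in measure.

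  If $x \mathrel{R_n} x'$, then the index of $(\phi_m(x),\phi_m(x'))$ is
  the same for all $m \ge n$. So the continuity of the realization
  ensures that $(\phi,u)$ is a homomorphism on a conull invariant Borel
  set $X'$, on which we can assume that $\psi \circ \phi$ is the
  identity. Likewise, $\psi$ sends $F$-related points to $E$-related
  points on a conull invariant Borel set $Y'$ on which $\phi \circ \psi$
  is the identity. Then $(\phi,u)$ is an isomorphism between the
  restrictions to $X' \cap \phi^{-1}(Y')$ and $Y' \cap \psi^{-1}(X')$.
\end{proof}

\section{The classification} \label{general}

We say that a Mackey range of $\rho$ is \emph{fine} if $E$ is
compressible or the Mackey map is sufficient for the ergodic
decomposition. Proposition \ref{measures:dense} ensures that every
cocycle has a fine Mackey range.

As marked points have countable fibers, there is a Borel function
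$s \from Z_0 \to X_0$ such that $z \in G \cdot p(s(z))$. The
\emph{weight} of an ergodic $E$-invariant probability measure $\mu$ is
the Borel measure on $Z$ given by
\[
  \Lambda_\mu(B) =
  \begin{cases}
    \int |B \cap s^{-1}(x)|\,d\mu(x) & \text{if } \mu(X_0) = 1, \\
    \infty \cdot \mu(p^{-1}(G \cdot B)) & \text{if } \mu(X_0) = 0,
  \end{cases}
\]
where $\infty \cdot 0 = 0$. The sets involved are analytic, so these
expressions make sense. The weight is a transverse measure in the first
case, and merely records a $\sigma$-ideal in the second. Any two choices
of $s$ are pointwise $E$-related, so the invariance of $\mu$ ensures that
$\Lambda_\mu$ does not depend on $s$. We will use the following
properties:
\begin{enumerate}
  \item[(W1)] An invariant Borel set $B$ is $\Lambda_\mu$-null if and
    only if $p^{-1}(B)$ is $\mu$-null.
  \item[(W2)] The weight $\Lambda_\mu$ takes a finite positive value if
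    and only if $\mu(X_0) = 1$, which holds if and only if some small
    Borel set is $\mu$-positive.
\end{enumerate}
For the first, note that $s(B \cap Z_0)$ has saturation
$p^{-1}(B) \cap X_0$. For the second, use Proposition \ref{ranges:small}
and the fact that if $\mu(X_0) = 1$, then $\Lambda_\mu(p(A)) = \mu(A)$
for all Borel sets $A \subseteq X_0$ on which $p$ is injective.
Countably-many such sets cover $X_0$.

By Proposition \ref{embeddings:compressible}, Theorem
\ref{intro:classification} is a consequence of the following one-sided
version.

\begin{theorem} \label{general:main}
  Suppose that $E$ and $F$ are hyperfinite, and that $Z$ and $W$ are fine
  Mackey ranges of $\rho$ and $\sigma$. Then $\rho \sqsubseteq \sigma$ if
  and only if there is a weighted morphism from $Z$ to $W$.
\end{theorem}

\begin{proof}
  Let $p$ and $q$ be the Mackey maps, and set $Y_0 = q^{-1}(W_0)$. The
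  letters $\mu$ and $\nu$ denote ergodic invariant probability measures
  for $E$ and $F$.

  Suppose first that $(\phi,u)$ is an isomorphism of $\rho$ with the
  restriction of $\sigma$ to an invariant Borel set, and set
  $r(x) = u(x) \cdot q(\phi(x))$. Proposition \ref{ranges:universal}
  yields a morphism $f_0$ with $f_0 \circ p = r$ on $X_0$. As both ranges
  are fine, there are equivariant Borel functions $f_1$ and $f_2$,
  defined on invariant Borel sets, such that $r = f_1 \circ p$ and
  $p = f_2 \circ r$ almost everywhere. Set $f(z) = f_1(z)$ if the latter
  is defined and both $z$ and $f_1(z)$ are unmarked, and $f(z) = f_0(z)$
  otherwise. Then $f$ is a morphism.

  As isomorphisms preserve smallness, (W2) ensures that
  $\mu(X_0) = (\phi_*\mu)(Y_0)$ for all $\mu$. So $f \circ p = r$ almost
  everywhere, and the set on which $f_2 \circ f$ is the identity
  witnesses (a). If $\mu(X_0) = 0$, then it follows directly that
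  $f_*\Lambda_\mu = \Lambda_{\phi_*\mu}$. If $\mu(X_0) = 1$, then the
  same equation holds because $f$ is a bijection from the
  $\Lambda_\mu$-conull set $f^{-1}(W_0)$ to $W_0 \cap f(Z)$, and weights
  on the latter set can be computed using $\phi \circ s \circ f^{-1}$.
  This gives (b). Finally, the faithfulness of $q$ ensures that
  $q^{-1}(W_0 \cap f(Z)) \subseteq \phi(X)$. So every $\nu$ whose weight
  concentrates on $W_0 \cap f(Z)$ has the form $\phi_*\mu$, which gives
  (c).

  Suppose now that $f$ is a weighted morphism. Set $r = f \circ p$,
  $X^* = r^{-1}(W_0)$, and $Y^* = q^{-1}(W_0 \cap f(Z))$. As
  $Y^* \subseteq Y_0$, the next two lemmas complete the proof.

  \begin{lemma}
    The cocycles $\rho \res X^*$ and $\sigma \res Y^*$ are isomorphic.
  \end{lemma}

  \begin{proof}
    Let $\tilde r$ be the function on the disjoint union of $X^*$ and
    $Y^*$ that extends $r$ and $q$, and let $R$ be the pullback of the
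    orbit equivalence relation through $\tilde r$. As $r$ and $q$ are
    faithful, $R$ is a countable Borel equivalence relation, each of
    whose classes is the union of an $E$-class and an $F$-class. As $G$
    acts freely on $W_0$, the equation
    $\tilde r(a) = \tau(a,b) \cdot \tilde r(b)$ defines a cocycle $\tau$
    on $R$ extending both $\rho \res X^*$ and $\sigma \res Y^*$. So we
    need only find a Borel bijection from $X^*$ to $Y^*$ whose graph is
    contained in $R$.

    Every $\mu$ concentrating on $X^*$ has a unique $R$-invariant
    extension $\bar\mu$, and the definition of the weight gives
    $\bar\mu(A) = (f_*\Lambda_\mu)(\tilde r(A))$ for all Borel sets $A$
    on which $\tilde r$ is injective. Likewise, the extension of every
    $\nu$ concentrating on $Y^*$ satisfies
    $\bar\nu(A) = \Lambda_\nu(\tilde r(A))$. By (b), (c), and (W1), every
    $\bar\mu$ is therefore of the form $\bar\nu$, and conversely. So all
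    of these measures give both $X^*$ and $Y^*$ measure one.

    Take a Borel maximal matching of $R \cap (X^* \times Y^*)$, and let
    $C$ be the $R$-saturation of the set of unmatched points. No class
    has unmatched points on both sides, so $C$ is null for all of the
    above measures. By Nadkarni's theorem and the ergodic decomposition,
    the restrictions of $R$ to $C \cap X^*$ and $C \cap Y^*$ are
    compressible. Hence both sets admit Borel bijections with $C$ whose
    graphs are contained in $R$. Use these on $C$, and the matching
    elsewhere.
  \end{proof}

  \begin{lemma}
    Set $X^1 = X \setminus X^*$ and $Y^1 = Y \setminus Y_0$. Then
    $\rho \res X^1 \sqsubseteq \sigma \res Y^1$.
  \end{lemma}

  \begin{proof}
    Let $T$ be the set of $\mu$ concentrating on $X^1$. For $\mu \in T$,
    condition (b) yields $\nu_\mu$ with
    $f_*\Lambda_\mu = \Lambda_{\nu_\mu}$. By (W1) and ergodicity,
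    $r_*\mu$ and $q_*\nu_\mu$ are similar, so $\nu_\mu(Y^1) = 1$. Then
    $\Lambda_{\nu_\mu}$ takes no finite positive value, so neither does
    $\Lambda_\mu$, by (a). Hence small sets are null for both measures,
    by (W2).

    As the ranges are fine, the ergodic decompositions of $E$ and $F$
    factor almost everywhere through invariant Borel functions
    $\bar e_Z$ and $\bar e_W$ on $Z$ and $W$. The map
    $\mu \mapsto \nu_\mu$ is Borel, because $\nu_\mu$ is the
    $\mu$-almost sure value of $\bar e_W \circ r$. It is injective,
    because if $Z'$ witnesses (a), then the measures $q_*\nu_\mu$
    concentrate on the pairwise disjoint invariant Borel sets
    $f(Z' \cap \bar e_Z^{-1}(\mu))$.

    If $T \neq \emptyset$, then we obtain decompositions of $E \res X^1$
    and $F \res Y^1$ over $T$. The function $q$ is sufficient for the
    latter, and (a) ensures that $r$ is sufficient for the former. So
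    Theorem \ref{measures:isomorphism} yields an isomorphism between the
    restrictions to conull invariant Borel sets $X' \subseteq X^1$ and
    $Y' \subseteq Y^1$. If $T = \emptyset$, then set
    $X' = Y' = \emptyset$.

    By Theorem \ref{embeddings:lifting} and Proposition
    \ref{embeddings:compressible}, there is an invariant Borel set
    $C \subseteq Y^1$ for which $\sigma \res C$ is isomorphic to
    $(\rho \res X^1)_\N$. As $F \res C$ is compressible, $C$ is null, so
    by shrinking $X'$ and $Y'$, we can assume that
    $C \cap Y' = \emptyset$. The set $X^1 \setminus X'$ carries no
    invariant probability measure, so $\rho \res (X^1 \setminus X')$ is
    isomorphic to $(\rho \res (X^1 \setminus X'))_\N$, and therefore to
    the restriction of $\sigma$ to an invariant Borel subset of $C$.
  \end{proof}

  The union of the two isomorphisms witnesses that
  $\rho \sqsubseteq \sigma$.
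\end{proof}

\begin{remark}
  Suppose that $G$ is trivial and $E$ is aperiodic and non-smooth. Then a
  fine Mackey range has an unmarked point, and its weights are infinite
  point masses at distinct unmarked points, one for each ergodic
  invariant probability measure. So Theorem \ref{intro:classification}
  specializes to the classification in \cite{DJK}.
\end{remark}

\section{Ratio sets and types} \label{types}

When $G$ is abelian, we define the \emph{ratio set} of $\rho$ to be the
set of $g \in G$ such that every cover of $X$ by countably-many Borel
sets contains a set $A$ for which $g$ is in the closure of
$\rho(E \res A)$.

\begin{proposition}
  Suppose that $G$ is abelian and $Z$ is a Mackey range of $\rho$. Then
  the ratio set of $\rho$ is the union of the stabilizers of the points
  of $Z$.
\end{proposition}

\begin{proof}
  Suppose that $g$ has no fixed point in $Z$, and fix a Polish topology
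  making the action continuous. Then $Z$ is covered by countably-many
  open sets $U$ for which there is an open set $V \ni g$ with
  $U \cap V \cdot U = \emptyset$. The sets $p^{-1}(U)$ witness that $g$
  is not in the ratio set.

  Conversely, suppose that sets $A_n$ witness this, and let $r_n(x)$ be
  the closure of $\{\rho(x,x') \mid x' \in A_n \cap [x]_E\}$. If
  $x \in A_n$, then $r_n(x)$ contains $1_G$ but not $g$. So
  $(r_n)_{n \in \N}$ is a $\rho$-equivariant function into the set of
  points of $\calF(G)^\N$ moved by $g$, which is invariant because $G$ is
  abelian. By Proposition \ref{ranges:universal}, $g$ has no fixed point
  in $Z$.
\end{proof}

Stabilizers also determine which cocycles can be embedded.

\begin{proof}[Proof of Theorem \ref{intro:dichotomy}]
  If (1) fails, then a Mackey range of $\sigma$ has an $H$-fixed point
  $w$, which is unmarked because $H$ is non-trivial. The constant
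  function with value $w$ is equivariant for every $H$-valued cocycle, so
  Theorem \ref{embeddings:lifting} gives (2).

  Suppose that both conditions hold. Proposition \ref{ranges:realization},
  applied to the group $H$, yields an $H$-valued cocycle on a hyperfinite
  relation whose Mackey range is a single point. Pull $r$ back through an
  embedding of this cocycle into $\sigma$. Then Proposition
  \ref{ranges:universal}, again applied to $H$, yields an $H$-fixed point
  in the target of $r$, a contradiction.
\end{proof}

When $G$ is locally compact, one says that $\rho$ has \emph{dense range}
with respect to an $E$-quasi-invariant probability measure $\mu$ if the
action of $\Gamma$ on $X \times G$ is ergodic for the product of $\mu$
and Haar measure.

\begin{theorem} \label{types:dense}
  Suppose that $G$ is non-trivial and locally compact, $E$ and $F$ are
  hyperfinite, and each of $\rho$ and $\sigma$ has dense range with
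  respect to some quasi-invariant probability measure, as well as every
  ergodic invariant one. Then $\rho$ and $\sigma$ are isomorphic if and
  only if $E$ and $F$ have the same number of ergodic invariant
  probability measures.
\end{theorem}

\begin{proof}
  Necessity is clear. For sufficiency, fix fine Mackey ranges $Z$ and
  $W$. If $\rho$ has dense range with respect to $\mu$, then
  $g \cdot p(x)$ is almost everywhere equal to a single point $z_\mu$.
  This point is fixed by $G$, hence unmarked, and $p = z_\mu$ on a
  $\mu$-conull set. If $\mu$ is moreover ergodic and invariant, then its
  weight is the infinite point mass at $z_\mu$. As $Z$ is fine,
  $\mu \mapsto z_\mu$ is a Borel injection on the set of such measures.
  Define $w_\nu \in W$ similarly.

  Fix a Borel bijection $\mu \mapsto \nu_\mu$ between the spaces of
  ergodic invariant probability measures. Send each $z_\mu$ to
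  $w_{\nu_\mu}$, and all other points of $Z$ to a single fixed point of
  $W$. This is a weighted morphism. By symmetry, Theorem
  \ref{intro:classification} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:krieger}]
  An ergodic measure has type III$_1$ exactly when its Radon-Nikodym
  cocycle has dense range, so Theorem \ref{types:dense} gives the first
  assertion. Moreover, both Mackey ranges have fixed points, so by
  Theorem \ref{embeddings:lifting}, every $(0,\infty)$-valued cocycle on
  a hyperfinite relation embeds into both $\rho$ and $\sigma$. Embed the
  disjoint union of two copies of $\rho$ into each of them. By
  ergodicity, there are a $\mu$-null invariant Borel set $C \subseteq X$
  and a $\nu$-null invariant Borel set $D \subseteq Y$ such that $\rho$
  embeds into both $\rho \res C$ and $\sigma \res D$.

  Krieger's theorem (see \cite{Kri}) yields an orbit equivalence sending
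  $\mu$ to a measure equivalent to $\nu$. Together with its Radon-Nikodym
  derivative, it gives an isomorphism between the restrictions of $\rho$
  and $\sigma$ to conull invariant Borel sets, which we can take to be
  disjoint from $C$ and $D$. The restrictions to the complementary sets
  embed into one another, so they are isomorphic by Proposition
  \ref{embeddings:compressible}.
\end{proof}

\begin{remark}
  The same proof, with $G = \lambda^\Z$, applies to $\lambda^\Z$-valued
  cocycles and measures of type III$_\lambda$, where $0 < \lambda < 1$.
  In both cases, \cite[Proposition 2.4]{Mil20} shows that a single
  isomorphism identifies the $\rho^\beta$-invariant $\sigma$-finite
  measures with the $\sigma^\beta$-invariant ones, for all real $\beta$
  at once.
\end{remark}

\end{document}
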